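\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\textbf{A Short Proof of the Limit Profile for an\\
Elliptic Problem with Large Exponent\\ in Dimension Two}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract.}
El Mehdi and Grossi proved that least energy solutions of
$-\Delta u+\lambda u=u^p$ in a bounded planar domain, rescaled at a maximum
point, converge as $p\to\infty$ to a radial solution of $-\Delta U=e^U$.
We deduce their theorem from one application of the linear $W^{2,4/3}$
estimate. The resulting bound gives the blow-up of $\|u\|_\infty^{p-1}$,
removes the boundary, provides compactness and determines the limit.
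No Harnack inequality, moving planes or classification theorem is needed.

\smallskip
\noindent{\bf Classification AMS:}\quad 35J61, 35B40
}

\section{Introduction and Main Result}

Fix a smooth bounded domain $\Omega\subset\R^2$ and a number $\lambda\ge0$.
Our subject is the behavior, as $p\to+\infty$, of the problem
\[
(P_{\lambda,p})\qquad
\begin{cases}
-\Delta u+\lambda u=u^p&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\]
For each $p>1$ the quotient
\[
J_\lambda(u)=\frac{\int_\Omega|\nabla u|^2+\lambda\int_\Omega u^2}
{\big(\int_\Omega|u|^{p+1}\big)^{2/(p+1)}},
\qquad u\in H^1_0(\Omega)\setminus\{0\},
\]
has a positive minimizer, and a suitable multiple of it solves
$(P_{\lambda,p})$. Such a solution is called a \emph{least energy solution};
it belongs to $C^2(\overline\Omega)$ by elliptic regularity. We write $u_p$
for any one of them.

The study of large exponents goes back to Ren and Wei. We recall their result
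as background only.

\begin{thm}[\cite{RW1,RW2}]
Let $\lambda=0$. For large $p$, $\|u_p\|_\infty$ lies between two positive
constants. Every sequence of exponents tending to infinity has a subsequence
along which $u_p^p/\int_\Omega u_p^p$ converges weakly to a Dirac mass at a
critical point of the Robin function of $\Omega$.
\end{thm}

The shape of $u_p$ near its peak is governed by the Liouville equation
$-\Delta U=e^U$ in $\R^2$, and more precisely by its solution
\begin{equation}\label{U}
U(x)=-2\log\Big(1+\frac{|x|^2}{8}\Big).
\end{equation}
Let $x_p$ be any maximum point of $u_p$, and put
\[
M_p=u_p(x_p),\qquad
\e_p=\big((p-1)M_p^{p-1}\big)^{-1/2},\qquad
\Omega_p=\frac{\Omega-x_p}{\e_p}.
\]
We give a new proof of the main theorem of El Mehdi and Grossi
\cite[Theorem 1.2]{EG}, stated here without passing to subsequences.

\begin{thm}\label{main}
Let $\Omega\subset\R^2$ be a smooth bounded domain, let $\lambda\ge0$, and let
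$u_p$ be least energy solutions of $(P_{\lambda,p})$. Then, as $p\to+\infty$:

\noindent{\bf i.} $M_p^{p-1}\to+\infty$.

\noindent{\bf ii.} Every disc of $\R^2$ is eventually contained in $\Omega_p$,
and
\[
\varphi_p(x):=(p-1)\log\frac{u_p(x_p+\e_px)}{M_p}\longrightarrow U(x)
\qquad\text{in }C^2_{loc}(\R^2).
\]
\end{thm}

The proof in \cite{EG} uses a boundary estimate obtained by moving planes, a
separate blow-up argument for part i, several Harnack inequalities, the
Brezis--Merle alternative \cite{BM}, and the Chen--Li classification \cite{CL}
of the solutions of the Liouville equation with $\int e^U<\infty$.

For $\lambda=0$ the limit profile was also found by Adimurthi and Grossi
\cite{AG}. The shortest earlier proof that we know is the version of their
argument given by De Marchis, Ianni and Pacella
\cite[Proposition 2.2]{DIP1}, \cite[Theorem 2.1]{DIP2}, which is still the one
invoked in recent work \cite[Lemma 2.9]{WWWZ}. It bounds $M_p^{p-1}$ from below
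by the first eigenvalue, and then excludes a half-plane as limit of $\Omega_p$
by splitting off a harmonic function near the boundary. A second splitting and
Harnack's inequality give interior bounds. Finally one checks that the limit has
finite mass and appeals to \cite{CL}. Part i is not contained in the eigenvalue
bound and calls for a further argument.

We replace these steps by a single global estimate, made before rescaling. In
the rescaled variables it says that the gradient is bounded in $L^4(\Omega_p)$
and the Hessian in $L^{4/3}(\Omega_p)$. By Morrey's inequality, the first bound
gives part i, the exhaustion of the plane and compactness. Both bounds pass to
the limit, where they force a holomorphic function to vanish, and this yields
\eqref{U} by direct integration. The term $\lambda u$ is absorbed in the linear
operator.

Three ingredients are borrowed. The test function in Lemma \ref{energy} is
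Moser's, used as in \cite{RW1,EG}. The affine rescaling \eqref{w} is that of
\cite{AG,DIP1}. The idea of showing that $W_{zz}-\frac12W_z^2$ vanishes, in
Lemma \ref{limit}, is due to Hang and Wang \cite{HW}; see also \cite{CLZ}, and
\cite{CW} for an earlier complex-analytic approach. Starting from finite mass,
Hang and Wang have to prove that the first and second derivatives decay at
infinity. Here Lemma \ref{global} makes that work unnecessary. What we
contribute is this use of the global estimate.

The whole proof is in Section 2. The applications of Theorem \ref{main} to level
sets and nondegeneracy in \cite{EG} are not revisited.

\section{Proof of Theorem \ref{main}}

Throughout, $p$ is large, and $c,C$ are positive constants depending only on
$\Omega$ and $\lambda$. We write $B_R$ for the disc of radius $R$ centered at
the origin. We use three textbook linear estimates.

\begin{itemize}
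\item[(A)] If $f\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$, then
\[
\|\nabla f\|_{L^4(\Omega)}+\|D^2f\|_{L^{4/3}(\Omega)}
\le C\|-\Delta f+\lambda f\|_{L^{4/3}(\Omega)}.
\]
This is the $W^{2,q}$ estimate \cite[Lemma 9.17]{GT} with $q=4/3$, followed by
the Sobolev embedding $W^{1,4/3}(\Omega)\subset L^4(\Omega)$.

\item[(B)] (Morrey, \cite[\S5.6.2]{E}.) If $f$ is Lipschitz on $\R^2$ and
constant outside a compact set, then
$|f(x)-f(y)|\le C\|\nabla f\|_{L^4(\R^2)}|x-y|^{1/2}$.

\item[(C)] (Schauder, \cite[Theorem 4.6]{GT}.) If $f$ is $C^2$ near
$\overline{B_{2R}}$, then
\[
\|f\|_{C^{2,1/2}(B_R)}\le
C_R\big(\|f\|_{L^\infty(B_{2R})}+\|\Delta f\|_{C^{0,1/2}(B_{2R})}\big).
\]
\end{itemize}

The minimality of $u_p$ enters only in the first lemma.

\begin{lem}\label{energy}
We have $\int_\Omega u_p^{p+1}\le C/p$.
\end{lem}

\begin{proof}
Fix a disc $B(a,\rho)\subset\Omega$ and let
$\zeta(x)=\min\{p,\log^+(\rho/|x-a|)\}$. Then $\zeta\in H^1_0(\Omega)$,
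$\int|\nabla\zeta|^2=2\pi p$ and $\int\zeta^2\le C$. Since $\zeta=p$ on
$B(a,\rho e^{-p})$,
\[
\|\zeta\|_{L^{p+1}}^2\ge p^2\big(\pi\rho^2e^{-2p}\big)^{2/(p+1)}\ge cp^2 .
\]
Hence $J_\lambda(u_p)\le J_\lambda(\zeta)\le C/p\le1$. Testing the equation with
$u_p$, we obtain
$\int_\Omega u_p^{p+1}=J_\lambda(u_p)^{(p+1)/(p-1)}\le J_\lambda(u_p)\le C/p$.
\end{proof}

The next lemma is the heart of the proof. Let
$d_p=\operatorname{dist}(x_p,\partial\Omega)$.

\begin{lem}\label{global}
We have
\begin{equation}\label{key}
\|\nabla u_p\|_{L^4(\Omega)}+\|D^2u_p\|_{L^{4/3}(\Omega)}
\le Cp^{-3/4}M_p^{(p-3)/4},
\end{equation}
and consequently
\begin{equation}\label{lower}
M_p\ge1,\qquad d_p^2\,M_p^{p-1}\ge cp^3 .
\end{equation}
\end{lem}

\begin{proof}
For $p\ge3$, Lemma \ref{energy} gives
\[
\int_\Omega u_p^{4p/3}\le M_p^{(p-3)/3}\int_\Omega u_p^{p+1}
\le\frac Cp\,M_p^{(p-3)/3}.
\]
As $-\Delta u_p+\lambda u_p=u_p^p$, estimate (A) yields \eqref{key}.

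Extend $u_p$ by zero and apply (B) to $x_p$ and a nearest point of
$\partial\Omega$. We get
\[
M_p\le Cp^{-3/4}M_p^{(p-3)/4}d_p^{1/2},\qquad\text{that is,}\qquad
d_p^2\,M_p^{p-7}\ge cp^3 .
\]
Since $d_p\le\operatorname{diam}\Omega$, this forces $M_p\ge1$ for large $p$.
Then $M_p^{p-1}\ge M_p^{p-7}$, and \eqref{lower} follows.
\end{proof}

The last lemma will identify the limit.

\begin{lem}\label{limit}
Let $W\in C^2(\R^2)$ solve $-\Delta W=e^W$, with $W(0)=0$, $\nabla W(0)=0$,
$\nabla W\in L^4(\R^2)$ and $D^2W\in L^{4/3}(\R^2)$. Then $W=U$.
\end{lem}

\begin{proof}
By interior regularity $W$ is smooth. With $z=x_1+ix_2$ the equation reads
$W_{z\bar z}=-\frac14e^W$. The function $Q=W_{zz}-\frac12W_z^2$ is therefore
entire:
\[
Q_{\bar z}=\big(-\tfrac14e^W\big)_z+\tfrac14e^WW_z=0 .
\]
Since $|Q|\le|D^2W|+|\nabla W|^2$, the mean value property on a disc of radius
$r$ and H\"older's inequality give, at every point,
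\[
|Q|\le(\pi r^2)^{-3/4}\|D^2W\|_{L^{4/3}}+(\pi r^2)^{-1/2}\|\nabla W\|_{L^4}^2 .
\]
Letting $r\to\infty$ we find $Q\equiv0$.

Thus the real function $h=e^{-W/2}$ satisfies $h_{zz}=-\frac12Qh=0$, which means
that $h_{x_1x_2}=0$ and $h_{x_1x_1}=h_{x_2x_2}$. By the first identity,
$h_{x_1x_1}$ depends only on $x_1$ and $h_{x_2x_2}$ only on $x_2$. By the
second, they equal the same constant. At the origin $h=1$, $\nabla h=0$ and
$\Delta h=-\frac12\Delta W=\frac12$. Hence $h=1+|x|^2/8$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By \eqref{lower},
\[
M_p^{p-1}\ge\frac{cp^3}{(\operatorname{diam}\Omega)^2}\to+\infty,
\qquad
\operatorname{dist}(0,\partial\Omega_p)^2=(p-1)\,d_p^2M_p^{p-1}\to+\infty .
\]
This proves part i and the first assertion of part ii.

With $u_p$ extended by zero, define
\begin{equation}\label{w}
w_p(x)=(p-1)\Big(\frac{u_p(x_p+\e_px)}{M_p}-1\Big),\qquad x\in\R^2 .
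\end{equation}
Then $1-p\le w_p\le0=w_p(0)$, and $-\Delta w_p=f_p(w_p)$ in $\Omega_p$, where
\[
f_p(t)=\Big(1+\frac t{p-1}\Big)^p-\frac{\lambda}{M_p^{p-1}}\Big(1+\frac t{p-1}\Big).
\]
On $[1-p,0]$ both $|f_p|$ and $|f_p'|$ are at most $2+\lambda$. By part i,
$f_p(t)\to e^t$ locally uniformly in $t$.

In passing from $u_p$ to $w_p$, each of the two norms in \eqref{key} is
multiplied by
$(p-1)M_p^{-1}\e_p^{1/2}=(p-1)^{3/4}M_p^{-(p+3)/4}$. Therefore
\begin{equation}\label{scaled}
\|\nabla w_p\|_{L^4(\Omega_p)}+\|D^2w_p\|_{L^{4/3}(\Omega_p)}
\le CM_p^{-3/2}\le C .
\end{equation}
By (B), $|w_p(x)-w_p(y)|\le C|x-y|^{1/2}$ on $\R^2$. As $w_p(0)=0$, both $w_p$
and $f_p(w_p)$ are bounded in $C^{0,1/2}(B_{2R})$ for each fixed $R$. By (C),
$w_p$ is bounded in $C^{2,1/2}(B_R)$ for large $p$.

So every sequence $p_n\to\infty$ has a subsequence along which $w_p$ converges
in $C^2_{loc}(\R^2)$ to a solution $W$ of $-\Delta W=e^W$ with $W\le0=W(0)$. In
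particular $\nabla W(0)=0$. By \eqref{scaled} and Fatou's lemma,
$\nabla W\in L^4(\R^2)$ and $D^2W\in L^{4/3}(\R^2)$. Lemma \ref{limit} gives
$W=U$, and hence the whole family $w_p$ converges to $U$ in $C^2_{loc}(\R^2)$.

Finally, $\varphi_p=g_p(w_p)$ with $g_p(t)=(p-1)\log\big(1+\frac t{p-1}\big)$,
and $g_p$ tends to the identity in $C^2$ on compact intervals. Thus
$\varphi_p\to U$ in $C^2_{loc}(\R^2)$.
\end{proof}

\begin{rem}
In \cite{EG} the rescaled domain is written as $M_p^{(p-1)/2}(\Omega-x_p)$,
without the factor $\sqrt{p-1}$. By \eqref{lower} this set also contains every
disc for large $p$, so the theorem holds with either convention.
\end{rem}

\begin{rem}
The proof applies unchanged to any family of solutions of $(P_{\lambda,p})$ for
which $p\int_\Omega u_p^{p+1}$ stays bounded, with constants depending also on
that bound. For $\lambda=0$ this is the energy condition of \cite{DIP2}.
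\end{rem}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AG} Adimurthi and M. Grossi, \emph{Asymptotic estimates for a
two-dimensional problem with polynomial nonlinearity}, Proc. Amer. Math. Soc.
132 (2004), 1013--1019.

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up
behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial
Differential Equations 16 (1991), 1223--1253.

\bibitem{CLZ} X. Cai, M. Lai and C. Zhang, \emph{An area growth estimate of the
Liouville equation}, arXiv:2409.19327.

\bibitem{CL} W. Chen and C. Li, \emph{Classification of solutions of some
nonlinear elliptic equations}, Duke Math. J. 63 (1991), 615--622.

\bibitem{CW} K. S. Chou and T. Y. H. Wan, \emph{Asymptotic radial symmetry for
solutions of $\Delta u+e^u=0$ in a punctured disc}, Pacific J. Math. 163 (1994),
269--276.

\bibitem{DIP1} F. De Marchis, I. Ianni and F. Pacella, \emph{Asymptotic analysis
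and sign-changing bubble towers for Lane--Emden problems}, J. Eur. Math. Soc. 17
(2015), 2037--2068; arXiv:1309.6961.

\bibitem{DIP2} F. De Marchis, I. Ianni and F. Pacella, \emph{Asymptotic analysis
for the Lane--Emden problem in dimension two}, arXiv:1602.06919.

\bibitem{EG} K. El Mehdi and M. Grossi, \emph{Asymptotic estimates and
qualitative properties of an elliptic problem in dimension two}, Adv. Nonlinear
Stud. 4 (2004), 15--36; arXiv:math/0305223.

\bibitem{E} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., Amer.
Math. Soc., 2010.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HW} F. Hang and X. Wang, \emph{A new approach to some nonlinear
geometric equations in dimension two}, Calc. Var. Partial Differential Equations
26 (2006), 119--135.

\bibitem{RW1} X. Ren and J. Wei, \emph{On a two-dimensional elliptic problem
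with large exponent in nonlinearity}, Trans. Amer. Math. Soc. 343 (1994),
749--763.

\bibitem{RW2} X. Ren and J. Wei, \emph{Single-point condensation and
least-energy solutions}, Proc. Amer. Math. Soc. 124 (1996), 111--120.

\bibitem{WWWZ} K. Wang, J. Wei, K. Wu and H. Zhao, \emph{On bubble tree
convergence in the two-dimensional Lane--Emden problem}, arXiv:2612.16443.

\end{thebibliography}

\end{document}
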